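\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Neci}{Ne\v{c}iporuk\xspace}
\newcommand{\M}{\mathbf{M}}
\newcommand{\NBP}{\mathbf{NBP}}
\newcommand{\PBP}{{\oplus}\mathbf{BP}}
\newcommand{\Best}{\mathrm{N}}
\newcommand{\ISA}{\mathrm{ISA}}

\begin{document}

\title{Amortization and the limits of Ne\v{c}iporuk's lower bound method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Beame, Grosshans, McKenzie and
Segoufin that \Neci's method, in its abstract form, cannot prove more than
$O(n^{3/2}/\log n)$ for nondeterministic or parity branching program size.
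Replacing each variable of a block by an OR of many copies shows that the cost
of reading all other variables can be ignored. It then suffices to look at the
obvious program for a bilinear form. Their tight bounds for deterministic and
limited nondeterministic programs and formulas are obtained in the same way.
\end{abstract}

\section{Introduction}

Sixty years ago, \Neci~\cite{ne66} showed how to derive size lower bounds from
a count of subfunctions. One splits the variables into blocks, charges $b(m)$
for a block with $m$ subfunctions, and adds up the charges. For explicit
functions this gives $\Omega(n^2/\log n)$ for formulas and
$\Omega(n^2/\log^2 n)$ for deterministic branching programs.
Pudl\'ak~\cite{pu87} obtained $\Omega(n^{3/2}/\log n)$ for nondeterministic
programs, and Karchmer and Wigderson~\cite{kawi93} did so for parity programs.

Could a better charge $b$ give more? For formulas and deterministic programs
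with the usual charges, the limits of the method are textbook
material~\cite{we87}. Alon and Zwick~\cite{alzw89} found the largest valid
charge for deterministic programs. Beame, Grosshans, McKenzie and
Segoufin~\cite{bgms} extended that point of view to arbitrary measures. Their
main theorem \cite[Theorem~6.4]{bgms} says that for nondeterministic and parity
programs, no valid charge, function and partition give more than
$O(n^{3/2}/\log n)$.

Their proof first bounds $b$, using a five-stage guess-and-verify program for
the Indirect Storage Access function. It then optimizes over partitions by
merging blocks, under four hypotheses that are checked model by model. Other
models need their own economical constructions, with ten stages in the case of
limited nondeterministic programs.

We keep this two-step plan and replace both steps. The effort in those
constructions goes into keeping the \emph{whole} device small. We show that
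this is unnecessary: if a device of any size has $m$ subfunctions on a single
block, and reads that block at only $s$ places, then $b(m)\le s$. For the
second step we bound the charge per variable, after which there is no partition
to optimize.

Several ingredients have precedents. Removing a fixed cost by taking many
copies is a standard amortization idea. For deterministic programs the largest
charge is already known from~\cite{alzw89}; we have not compared our argument
with the proof given there, and claim no novelty in that case. Our bilinear
program is a unary relative of the classical meet-in-the-middle program for an
arbitrary function (see \cite[Lemma~3.5]{bgms}). The use of guess bits as a
stand-in for input bits in Section~\ref{sec:limited} comes from
\cite[Theorem~5.1]{bgms}. No result of these papers is assumed in our theorems.

\paragraph{Summary of results}
\begin{itemize}
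\item We reprove the main theorem of~\cite{bgms}, with the explicit bound
$5n^{3/2}/\log n$. The entire proof is Lemmas~\ref{lem:copy} and~\ref{lem:sum}
followed by Theorem~\ref{thm:main}.
\item The same two lemmas give the other limitations proved in~\cite{bgms}
(Section~\ref{sec:limited}). For completeness, Section~\ref{sec:lower} recalls
the classical counting that makes them tight. Table~\ref{tbl} lists the bounds.
\end{itemize}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|l|c|}
\hline
\textbf{Model} & \textbf{Largest bound the method gives}\\
\hline
Nondeterministic or parity programs &
$\Theta\bigl(\frac{n^{3/2}}{\log n}\bigr)$\\
\hline
Programs with $\delta$ guess bits &
$\Theta\bigl(n+\frac{n^2}{2^\delta\max\{1,\,\log n-\delta\}\log n}\bigr)$\\
\hline
Formulas with $\delta$ guess bits &
$\Theta\bigl(n+\frac{n^2}{2^\delta\log n}\bigr)$\\
\hline
\end{tabular}
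\caption{The bounds of~\cite{bgms}. All constants are absolute, so $\delta$ may
depend on $n$. The deterministic models are the case $\delta=0$.}
\label{tbl}
\end{table}

\section{Preliminaries}

Logarithms are to base $2$. The definitions follow~\cite{bgms}.

\subsection{Subfunctions}

Let $f$ be a Boolean function of $n$ variables and $V$ a non-empty set of its
variables. Fixing all variables outside $V$ leaves a \emph{subfunction} on $V$.
The number of distinct subfunctions on $V$ is written $r_V(f)$. Counting
functions on $V$, and counting assignments, gives
\begin{equation}\label{eq:trivial}
r_V(f)\le\min\bigl\{2^{2^{|V|}},\,2^n\bigr\}.
\end{equation}

\subsection{Computational models}

A \emph{branching program} is a directed graph with a start vertex, a $0$-sink
and a $1$-sink. Each non-sink vertex is labelled by a variable and each arc by
a bit. On a given input, an arc is \emph{active} if its label is the value of
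the variable at its tail. An \emph{accepting path} is a path of active arcs
from the start to the $1$-sink. A \emph{nondeterministic} program outputs $1$
when there is an accepting path, and a \emph{parity} program when there is an
odd number of them. A program is \emph{deterministic} if it is acyclic and
exactly one $0$-arc and one $1$-arc leave each non-sink vertex. We take parity
programs to be acyclic too. This matters only in Section~\ref{sec:lower}, since
the limitations are proved by constructing acyclic programs.

A \emph{formula} is a binary tree with arbitrary two-input gates, whose leaves
are literals or constants. A program or formula \emph{with $\delta$ guess bits}
is a deterministic one that may also read $\delta$ auxiliary bits. It accepts
an input when some value of these bits makes it output $1$. Guess bits do not
count as variables of the function computed.

We call any of these objects a \emph{device}, and write $f_P$ for the function
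computed by the device $P$. Its size $|P|$ is its number of non-sink vertices
or non-constant leaves. We write $|P|_V$ for the number of these that read a
variable of $V$. Throughout, $\M(f)$ is the least size of a device for $f$ in
one of the above models. For nondeterministic and parity programs this measure
is written $\NBP$ and $\PBP$.

\subsection{The abstract method}

\begin{definition}[{\cite[Definition~4.1]{bgms}}]
A \emph{\Neci function} for $\M$ is a non-decreasing
$b\colon\mathbb N_{>0}\to\mathbb N$ such that
\begin{equation}\label{eq:neci}
\sum_i b\bigl(r_{V_i}(f)\bigr)\le\M(f)
\end{equation}
for every Boolean function $f$ and every partition $(V_i)$ of its variables.
\end{definition}

The best bound that the method gives for $f$ is denoted $\Best^{\M}(f)$. It is
the maximum of the left side of~\eqref{eq:neci} over all \Neci functions and
all partitions.

\section{Two meta-results on \Neci's method}

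The first lemma bounds a \Neci function by the cost of one block in one device.

\begin{lemma}\label{lem:copy}
Let $b$ be a \Neci function for $\M$, let $P$ be a device of the corresponding
model, and let $V$ be a non-empty set of its variables. Then
$b(r_V(f_P))\le|P|_V$.
\end{lemma}

\begin{proof}
Write $f_P=f_P(x,d)$, where $x$ lists the variables in $V$ and $d$ the others.
Take $p$ disjoint copies $x^1,\dots,x^p$ of $x$ and put
\[
g(x^1,\dots,x^p,d)=f_P(x^1\vee\dots\vee x^p,\ d),
\]
with the OR taken bitwise. Setting all copies but one to zero gives back $f_P$.
So $g$ has at least $r_V(f_P)$ subfunctions on each copy.

To compute $g$, replace each reading of a variable $x_j$ in $P$ by $p$ readings
that evaluate $x_j^1\vee\dots\vee x_j^p$. In a formula, a leaf becomes a
subformula with $p$ leaves. In a program, a vertex $u$ becomes a chain of $p$
vertices that read $x_j^1,\dots,x_j^p$ and are linked by $0$-arcs. The chain is
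entered at its first vertex. Each of its vertices gets the outgoing $1$-arcs
of $u$, and the last one gets the outgoing $0$-arcs of $u$. This preserves
acyclicity, determinism and the number of accepting paths.

Now apply~\eqref{eq:neci} to $g$, with blocks $x^1,\dots,x^p$ and $d$:
\[
p\cdot b\bigl(r_V(f_P)\bigr)\le\M(g)\le p\,|P|_V+|P|.
\]
Divide by $p$ and let $p\to\infty$.
\end{proof}

The second lemma handles all functions and partitions at once.

\begin{lemma}\label{lem:sum}
Let $b\colon\mathbb N_{>0}\to\mathbb N$ be non-decreasing, let $f$ have
$n\ge2$ variables, and put $L=\lceil\log n\rceil$. For every partition $(V_i)$
of the variables,
\[
\sum_i b\bigl(r_{V_i}(f)\bigr)\le
n\cdot\max_{v\in\{1,\dots,L\}}\frac{b(2^{2^v})}{v}.
\]
\end{lemma}

\begin{proof}
Call the maximum $\mu$ and let $v_i=\min\{|V_i|,L\}$. By~\eqref{eq:trivial},
$r_{V_i}(f)\le2^{2^{v_i}}$. Hence $b(r_{V_i}(f))\le\mu v_i\le\mu|V_i|$. Sum
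over $i$.
\end{proof}

\section{Nondeterministic and Parity Branching Programs}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
For every Boolean function $f$ of $n>64$ variables,
\[
\Best^{\NBP}(f),\ \Best^{\PBP}(f)\ \le\ \frac{5\,n^{3/2}}{\log n}.
\]
\end{theorem}

\begin{proof}
Let $t\ge1$. Consider the program $P$ that has, besides its start and sinks,
one vertex for each of the variables $x_i$, $d_{ij}$, $y_j$ ($1\le i,j\le t$),
with arcs
\[
\text{start}\xrightarrow{\ 0,1\ }x_i\xrightarrow{\ 1\ }d_{ij}
\xrightarrow{\ 1\ }y_j\xrightarrow{\ 1\ }\text{$1$-sink}.
\]
The start vertex reads $d_{11}$ and ignores the answer. The number of accepting
paths is $\sum_{i,j}x_id_{ij}y_j$. When $x$ and $y$ are the $i$th and $j$th
unit vectors, $P$ therefore outputs $d_{ij}$ under either acceptance rule. So
the $2^{t^2}$ matrices $d$ give distinct subfunctions on
$V=\{x_1,\dots,x_t,y_1,\dots,y_t\}$, while $|P|_V=2t$. By
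Lemma~\ref{lem:copy}, every \Neci function $b$ for $\NBP$ or $\PBP$ satisfies
\[
b\bigl(2^{t^2}\bigr)\le2t.
\]

Taking $t=\lceil2^{v/2}\rceil$ gives $b(2^{2^v})\le3\cdot2^{v/2}$ for all
integers $v\ge1$. The sequence $2^{v/2}/v$ increases from $v=3$ on, and its
seventh term exceeds its first two. As $L=\lceil\log n\rceil\ge7$,
Lemma~\ref{lem:sum} bounds the sum over any partition by
\[
3n\cdot\frac{2^{L/2}}{L}\le\frac{3n\sqrt{2n}}{\log n}
\le\frac{5\,n^{3/2}}{\log n}.\qedhere
\]
\end{proof}

\begin{remark}
For this $P$, the functions $g$ of Lemma~\ref{lem:copy} depend on all their
variables. The theorem thus holds even if~\eqref{eq:neci} is required only of
such functions, which covers the ``simple'' method of \cite[Section~3]{bgms}.
Also, the proof never uses that $b$ is integer-valued. By rescaling $b$, the
bound $O(n^{3/2}/\log n)$ passes to every measure that is at most a constant
times $\NBP$ or $\PBP$.
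\end{remark}

\section{Deterministic and Limited Nondeterministic Models}
\label{sec:limited}

Let $\M$ be the size of formulas or of programs with $\delta\ge0$ guess bits.
For real $v\ge1$ put
\[
\gamma(v)=1+\frac{2^{v-\delta}}{v}\quad\text{(formulas)},\qquad
\gamma(v)=1+\frac{2^{v-\delta}}{v\max\{1,v-\delta\}}\quad\text{(programs)}.
\]
The corresponding entry of Table~\ref{tbl} is $n\gamma(\log n)$. Increasing $v$
by $h\ge0$ multiplies either fraction by at most $2^h$ and by at least
$2^h/(1+h)^2\ge1/3$. Therefore
\begin{equation}\label{eq:gamma}
\tfrac13\gamma(v)\le\gamma(v+h)\le2^h\gamma(v).
\end{equation}

\begin{proposition}\label{prop:limited}
Every \Neci function $b$ for $\M$ satisfies $b(2^{2^v})=O(v\gamma(v))$ for
integers $v\ge1$, with an absolute constant.
\end{proposition}

\begin{proof}
Let $k=\min\{v,\delta\}$ and $w=v-k$. We first give a deterministic device $P$
with at least $2^{2^w}$ subfunctions on a set $V$.

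\emph{The formula case.} Take $\bigvee_{i=1}^{2^w}(x_i\wedge d_i)$, and let $V$
consist of the $x_i$. Distinct vectors $d$ give distinct subfunctions, and
$|P|_V=2^w$.

\emph{The program case.} Take the variables and the set $V$ from the proof of
Theorem~\ref{thm:main}. The program scans $x$ for the first $i$ with $x_i=1$,
scans row $i$ of $d$ for the first $j$ with $d_{ij}=1$, and outputs $y_j$. It
rejects if a scan fails. One vertex per variable suffices, so $|P|_V=2t$. The
$t^t$ matrices with a single $1$ in each row give distinct subfunctions. Choose
$t=\lceil2^{w+2}/(w+1)\rceil$. Then $\log t\ge(w+1)/2$, so $t^t\ge2^{2^w}$.

\emph{Adding guesses.} In both cases $|P|_V=O(v\gamma(v))$. Write
$f_P=f_P(a,d)$, where $a$ lists $V$. Introduce variables $u=(u_1,\dots,u_k)$
and a copy $d^z$ of $d$ for each $z\in\{0,1\}^k$. Let
$V'=V\cup\{u_1,\dots,u_k\}$. The device $P'$ guesses $z$, checks that $z=u$,
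and evaluates $P$ on $(a,d^z)$. The check reads each $u_i$ at no more than two
places. Wherever $P$ reads a bit of $d$, the device $P'$ uses a decision tree
or subformula that reads $z$ and returns that bit of $d^z$. This involves no
variable of $V'$, so $|P'|_{V'}\le|P|_V+2k=O(v\gamma(v))$.

The function computed by $P'$ is $f_P(a,d^u)$. By fixing the copies $d^z$ we
can choose a subfunction of $f_P$ independently for each of the $2^k$ values of
$u$. Hence $r_{V'}(f_{P'})\ge(2^{2^w})^{2^k}=2^{2^v}$, and
Lemma~\ref{lem:copy} applies.
\end{proof}

\begin{theorem}
For every Boolean function $f$ of $n\ge2$ variables,
$\Best^{\M}(f)=O(n\gamma(\log n))$.
\end{theorem}

\begin{proof}
For $v\le L=\lceil\log n\rceil$, \eqref{eq:gamma} gives
$\gamma(v)\le3\gamma(L)\le6\gamma(\log n)$. Combine
Proposition~\ref{prop:limited} with Lemma~\ref{lem:sum}.
\end{proof}

\section{Matching Lower Bounds}
\label{sec:lower}

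All the limitations are now proved, and it remains to recall why they are
attained. The counting below is that of \cite{ne66,pu87,kawi93}, with guess
bits handled as in~\cite{bgms}. Here $\M$ is any of our measures. For $\NBP$
and $\PBP$ we set $\gamma(v)=2^{v/2}/v$, which also satisfies the right
inequality of~\eqref{eq:gamma}. Define
\[
b^*(m)=\min\bigl\{\,|P|_V : r_V(f_P)\ge m\,\bigr\},
\]
where $P$ ranges over the devices of the model and $V$ over non-empty sets of
variables.

\begin{proposition}\label{prop:star}
The function $b^*$ is the pointwise largest \Neci function for $\M$. It
satisfies $b^*(2^{2^v})=\Omega(v\gamma(v))$ for integers $v\ge1$.
\end{proposition}

\begin{proof}
By its definition $b^*$ is non-decreasing, and
$\sum_ib^*(r_{V_i}(f_P))\le\sum_i|P|_{V_i}\le|P|$ for every device and
partition. So it is a \Neci function. It is the largest by
Lemma~\ref{lem:copy}.

Suppose that $r_V(f_P)\ge2^{2^v}$, and let $s=|P|_V$. At most $s$ variables of
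$V$ occur in $P$, so $s\ge v$. Fix the variables outside $V$, and the guess
bits if there are any.

In a program, cut each path at the vertices that read $V$. A piece begins at
the start, or with a $0$-arc or a $1$-arc out of one of these $s$ vertices.
This makes $2s+1$ kinds of beginning. A piece of an accepting path ends at one
of the $s$ vertices or at the $1$-sink. The subfunction is determined by one
bit for each beginning and end. For $\NBP$ this bit says whether there is such
a piece consistent with the fixed values. For $\PBP$ it is the parity of the
number of such pieces. Thus $2^v\le(2s+1)(s+1)$, and $s=\Omega(2^{v/2})$ as
required.

In a deterministic program, each beginning leads to exactly one of the $s$
vertices or two sinks. So at most $(s+2)^{2s+1}$ functions on $V$ arise. In a
formula, the paths from the $s$ leaves reading $V$ to the root merge at $s-1$
gates. Each of these $2s-1$ leaves and gates is followed, up to the next merge
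or the output, by a possibly empty chain of gates whose other inputs are fixed.
Each chain computes one of the four unary functions, so at most $4^{2s-1}$
functions on $V$ arise.

With $\delta$ guess bits, a subfunction of $f_P$ is an OR of $2^\delta$ of the
functions just counted. Hence $2^{v-\delta}\le(2s+1)\log(s+2)$ for programs,
which gives $s=\Omega(2^{v-\delta}/\max\{1,v-\delta\})$. For formulas we get
$2^{v-\delta}\le4s$. Together with $s\ge v$, this yields
$s=\Omega(v\gamma(v))$ in both cases.
\end{proof}

The input of the \emph{Indirect Storage Access} function consists of a $k$-bit
address, $2^k$ pointers of $\ell$ bits each, and a table of $2^\ell$ bits. The
address selects a pointer, which selects the output bit from the table. As
in~\cite{bgms}, $\ISA_n$ for $n\ge5$ uses $\ell=k+\lceil\log k\rceil$ with the
largest $k$ that fits in $n$ variables, and ignores any variables left over.

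\begin{theorem}
For each of our measures, $\Best^{\M}(\ISA_n)=\Omega(n\gamma(\log n))$.
\end{theorem}

\begin{proof}
Each of $n$, $2^k\ell$ and $2^\ell$ is $\Theta(k2^k)$, and $2^\ell\le n$. In
particular $0\le\log n-\ell=O(1)$. Make each pointer a block, and put the
remaining variables in one more block. Addressing a pointer and varying the
table gives $2^{2^\ell}$ subfunctions on that pointer. By
Proposition~\ref{prop:star} and~\eqref{eq:gamma},
\[
\Best^{\M}(\ISA_n)\ge2^k\,b^*\bigl(2^{2^\ell}\bigr)
=\Omega\bigl(2^k\ell\,\gamma(\ell)\bigr)
=\Omega\bigl(n\gamma(\log n)\bigr).\qedhere
\]
\end{proof}

\section{Conclusion}

The abstract definition allows a \Neci function to be justified by any argument
at all. In the models considered here, this freedom gains nothing, not even a
constant factor. The best charge for a block with $m$ subfunctions is exactly
the least number of places at which a device can read such a block. The proof
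uses only that size adds up over the variables, and that an OR of $p$ variables
can be read at $p$ times the price of one. In any other model with these two
properties, the limit of the method likewise reduces to a question about a
single block.

\end{document}
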